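\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Primes dividing a non-linear recurrence]{The possible densities of primes dividing a non-linear recurrence sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_{m} = F(a_{m-1}, \ldots, a_{m-k})$ be a sequence of integers, where $F$ is a polynomial with integer coefficients. We prove that the set of primes dividing some term need not have a density, that the densities which do occur are exactly the limit computable numbers in $[0,1]$, and that no algorithm can approximate the density from the recurrence. For recurrences with division, of the same shape as those of Somos, we show that every recursively enumerable set of primes containing all primes $p \equiv 1 \pmod{r}$ occurs, up to finitely many primes, and that integrality of the terms is undecidable. All results are unconditional.
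\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Given a sequence $a = (a_{m})$ of integers, let $P(a)$ be the set of primes that divide at least one term, and let $\pi_{a}(x)$ be the number of such primes up to $x$. The limit of $\pi_{a}(x)/\pi(x)$, if it exists, is the density of $P(a)$. Hasse \cite{Hasse} found in 1966 that the density is $17/24$ for the sequence $2^{m} + 1$, and Lagarias \cite{Lagarias} found in 1985 that it is $2/3$ for the Lucas numbers. For sequences such as $2^{m} - 3$, the generalized Riemann hypothesis gives a rational multiple of an Euler product (see \cite{MS}).

A few kinds of non-linear recurrence are also understood. Odoni \cite{Odoni} showed that the density is zero for $a_{0} = 2$, $a_{m} = a_{m-1}^{2} - a_{m-1} + 1$, and Jones \cite{Jones} did the same for several families of quadratic recurrences. Jones and Rouse \cite{JR} obtained $11/21$ for the Somos-4 sequence, and Davis, Kotsonis and Rouse \cite{DKR} obtained $5087/10752$ for the Somos-5 sequence. The last two results come from Galois representations attached to a point on an elliptic curve. General rationality theorems for densities of this kind are due to Lombardo and Perucca \cite{LP} and to Bruin and Perucca \cite{BP}.

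These examples raise three questions about non-linear recurrences in general. Does the density always exist? Which numbers occur? Can the density be computed from the recurrence? This paper answers all three.

A \emph{polynomial recurrence sequence} is a sequence of integers that satisfies
\[
  a_{m} = F(a_{m-1}, \ldots, a_{m-k}) \qquad (m \geq k)
\]
for some $k$ and some $F \in \Z[x_{1}, \ldots, x_{k}]$. A sequence of rational numbers is \emph{computable} if an algorithm produces its $n$th term from $n$. A real number is \emph{limit computable} if it is the limit of such a sequence, with no requirement on the rate of convergence.

\begin{theorem}
\label{main}
Let $0 < \alpha \leq \beta \leq 1$. The following are equivalent.
\begin{enumerate}
\item There is a polynomial recurrence sequence $a$ with
\[
  \liminf_{x \to \infty} \frac{\pi_{a}(x)}{\pi(x)} = \alpha, \qquad
  \limsup_{x \to \infty} \frac{\pi_{a}(x)}{\pi(x)} = \beta.
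\]
\item There is a computable sequence of rational numbers with lower limit $\alpha$ and upper limit $\beta$.
\end{enumerate}
When these hold, $a$ can be chosen so that its terms are positive and the lower and upper logarithmic densities of $P(a)$ are also $\alpha$ and $\beta$.
\end{theorem}

The constant sequence $1$ has density zero, and so we obtain the complete list of densities.

\begin{corollary}
A number in $[0,1]$ is the density of $P(a)$ for some polynomial recurrence sequence $a$ if and only if it is limit computable. For every $\epsilon > 0$ there is a polynomial recurrence sequence for which $P(a)$ has upper density $1$ and lower density less than $\epsilon$, in both the natural and the logarithmic sense.
\end{corollary}

For instance, $1/\sqrt{2}$, $1/\pi$ and Chaitin's halting probability are all densities. As far as we know, no recurrence without a density had been found before.

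If division is allowed, we can prescribe the set $P(a)$ itself. We say that a sequence of positive rational numbers is of \emph{Somos type} if
\[
  a_{m} = \frac{R(a_{m-1}, \ldots, a_{m-k+1})}{a_{m-k}} \qquad (m \geq k),
\]
where $R$ is a quotient of two integer polynomials whose denominator is non-zero at every step. For the sequences of Somos, $R$ is a quadratic form.

\begin{theorem}
\label{sets}
Let $r \geq 3$, and let $S$ be a set of primes that contains every prime $p \equiv 1 \pmod{r}$. There is an integer sequence $a$ of Somos type such that $P(a)$ and $S$ contain the same primes $p > r$ if and only if $S$ is recursively enumerable.
\end{theorem}

Taking $r = 3$, we get an integer sequence of Somos type such that a prime $p > 3$ divides no term exactly when $p+2$ is prime. Our last result shows that there is no general method for finding the density, or for explaining why a recurrence with division produces integers.

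\begin{theorem}
\label{undec}
\begin{enumerate}
\item For each $\epsilon > 0$, there is a single polynomial recurrence and a computable list of initial conditions such that, for the $i$th of these, the density of $P(a)$ exists, equals $1$ if the $i$th Turing machine halts, and is less than $\epsilon$ otherwise.
\item No algorithm decides, from the recurrence and the initial values of a sequence of Somos type, whether all of its terms are integers.
\end{enumerate}
\end{theorem}

The difficulty in Theorem~\ref{main} is that one polynomial must serve for all primes at once. It cannot refer to $p$, and it cannot branch. Our main tool is a generalization of Wilson's theorem (Lemma~\ref{clock}). It gives a quantity which, modulo $p$, equals $1$ at the end of a period of unknown length and equals $0$ from then on. Using it, we make a polynomial recurrence carry out a fixed number of iterations modulo $p$, one after another (Theorem~\ref{realize}). This is enough to evaluate any Kalm\'ar elementary function, provided that the arguments are very small compared to $p$. It is also enough to compute a divisor $Y_{j}(p)$ of $p-1$ which, for almost all $p$, is that small but tends to infinity. The recurrence can therefore estimate the size of $p$, and change its behavior as $p$ grows.

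Several ingredients come from earlier work. Wilson's theorem is a familiar device in Diophantine definitions of the primes \cite{JSWW}. The reduction of elementary functions to a few arithmetic operations is due to Mazzanti \cite{Mazzanti}. The function $Y_{j}$ is modeled on $\gcd(n, \varphi(n))$, which is studied in \cite{ELP}, and storing a counter as the exponent of a prime goes back to Minsky \cite{Minsky}. Jockusch and Schupp \cite{JS} showed that the densities of computable sets of integers are the limit computable numbers in $[0,1]$. The closest undecidability result that we know is the recent theorem \cite{Pos} that positivity is undecidable for the polynomial recursive sequences of \cite{CMPPS}. It concerns the signs of the terms and not their prime factors.

The recurrences we construct have large order and degree. Our results say nothing about first order recurrences, or about recurrences with the Laurent property such as Somos-6. We also leave open whether $\alpha = 0 < \beta$ can occur.

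\section{Background}

Fix $r \geq 3$, and let $d = \varphi(r)$, which is even. Let $\nu(t)$ be the $r$th cyclotomic polynomial and let $N(x,y) = y^{d} \nu(x/y)$, a positive definite form. A prime $p > r$ divides a value of $\nu$ if and only if $p \equiv 1 \pmod{r}$. Put
\[
  \cP = \{ p \text{ prime} : p > r \text{ and } p \not\equiv 1 \pmod{r} \}.
\]
For $p \in \cP$, the only zero of $N$ in $\F_{p}^{2}$ is $(0,0)$. A \emph{polynomial map} always has integer coefficients. We identify $\F_{p}$ with $\{0, 1, \ldots, p-1\}$ when convenient.

The (Kalm\'ar) \emph{elementary} functions $\N^{n} \to \N$ are those computable in time bounded by a tower of exponentials of fixed height. Write $\tow_{0}(y) = y$ and $\tow_{h+1}(y) = 2^{\tow_{h}(y)}$. Each elementary function is bounded by $\tow_{h}$ of its largest argument for some $h$. The class is closed under substitution and under recursion with an elementary bound, and the configuration of the $i$th Turing machine after $y$ steps is an elementary function of $i$, $y$ and the input (see \cite{Rose}). We use the following form of Mazzanti's theorem, with the convention $x \bmod 0 = x$.

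\begin{theorem}[\cite{Mazzanti}; \cite{PSS}, Theorem 1]
\label{basis}
Every elementary function is obtained by substitution from constants, projections, and the functions $x+y$, $x \bmod y$ and $2^{x}$.
\end{theorem}

A \emph{counter machine} has finitely many states and finitely many counters with values in $\N$. In one step it looks at its state and at which counters are zero, moves to a new state, and changes each counter by $1$, $0$ or $-1$, never going below zero. From a Turing machine enumerating a set $S \subseteq \N$ one can construct a counter machine which, when started with $n$ in the first counter and $0$ in the others, reaches its halting state if and only if $n \in S$ (see \cite{Minsky}, Chapters 11 and 14). We let it remain in that state afterwards.

We need two facts about primes. The Brun--Titchmarsh inequality (\cite{IK}, Theorem 6.6) says that for $D \leq \sqrt{x}$, the number of primes $p \leq x$ with $D \mid p-1$ is $O(\pi(x)/\varphi(D))$. The second is the Chebotarev density theorem with an effective error term, in the following weak form.

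\begin{theorem}[\cite{LO}, Theorems 1.3 and 1.4]
\label{cheb}
Given a finite Galois extension $K/\Q$ and a rational $\epsilon > 0$, one can compute an $x_{0}$ with the following property. If $x \geq x_{0}$ and $C \subseteq \Gal(K/\Q)$ is stable under conjugation, then the proportion of primes $p \leq x$ whose Frobenius class lies in $C$ is within $\epsilon$ of $|C|/[K:\Q]$.
\end{theorem}

\section{Connection between recurrences and orbits}

It is easier to design a map in many variables than a recurrence for one sequence. The next lemma passes from one to the other, and introduces no prime divisor other than $2$.

\begin{lemma}
\label{flatten}
Let $B_{0}, B_{1}, \ldots \in \Q^{L}$ have positive entries. Let $a$ be the sequence obtained by concatenating the words $(2, 1, \ldots, 1, B_{n})$, each with $L$ ones after the $2$.
\begin{enumerate}
\item If $B_{0} \in \Z^{L}$ and $B_{n+1} = H(B_{n})$ for a polynomial map $H$, then $a$ is a polynomial recurrence sequence.
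\item If $B_{n+1} = H(B_{n})$ and $B_{n} = H'(B_{n+1})$ for rational maps $H$ and $H'$ over $\Q$ whose denominators do not vanish at these points, then $a$ is of Somos type.
\end{enumerate}
\end{lemma}
\begin{proof}
The words have length $\ell = 2L+1$. For $m \geq 2\ell$, let $W_{m} = (a_{m-1}, \ldots, a_{m-2\ell})$. Suppose that $i$ and $i'$ are distinct classes modulo $\ell$. After interchanging them if necessary, $i' - i$ is one of $1, \ldots, L$ modulo $\ell$. Choose $t \equiv i \pmod{\ell}$ with $1 \leq t \leq \ell$. Then $a_{m-t} = 2$ when $m \equiv i$ and $a_{m-t} = 1$ when $m \equiv i'$. Multiplying factors of the form $a_{m-t} - 1$ and $2 - a_{m-t}$, we get integer polynomials $e_{i}$ such that $e_{i}(W_{m})$ is $1$ if $m \equiv i \pmod{\ell}$ and $0$ otherwise.

Write $m = n\ell + i$ with $0 \leq i < \ell$. Then $W_{m}$ contains $B_{n-1}$, in positions that depend only on $i$. In case (1) it follows that $a_{m} = F_{i}(W_{m})$ for an integer polynomial $F_{i}$, and we take $F = \sum_{i} e_{i} F_{i}$.

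In case (2), let $k = 2\ell+1$ and $m \geq k$. The term $a_{m-k}$ lies in word $n-2$ or word $n-3$, so both $a_{m}$ and $a_{m-k}$ are rational functions of $B_{n-1}$. Hence $a_{m} a_{m-k} = F_{i}(W_{m})/G_{i}(W_{m})$ for integer polynomials $F_{i}$, $G_{i}$ with $G_{i}(W_{m}) \neq 0$. We take $R = \sum_{i} e_{i} F_{i} / \sum_{i} e_{i} G_{i}$.
\end{proof}

We will store an integer $t$ in the sequence by means of its \emph{code}
\[
  [t] = (\nu(t), \nu(t+1), \ldots, \nu(t+d-1)),
\]
and a vector by the codes of its entries. The entries of $[t]$ are positive, and none is divisible by a prime in $\cP$. The $(d-1)$st finite difference of $\nu$ is $d! \, t$ plus an integer constant, and the $d$th is $d!$. Thus both $d! \, t$ and $[t+1]$ are obtained from $[t]$ by polynomial maps.

\section{Programs modulo $p$}

Throughout this section $p \in \cP$. Define
\[
  \lambda(x,s) = \frac{N(x,s)}{N(xs+1,s)}.
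\]
The denominator has no zero in $\F_{p}^{2}$, because $xs+1$ and $s$ cannot both vanish. We call a sequence $s_{0}, s_{1}, \ldots$ in $\F_{p}$ \emph{admissible with period $T$} if $p \nmid T$, if $s_{t+T} = s_{t}$ for all $t$, and if $s_{t} = 0$ exactly when $T \mid t$.

\begin{lemma}
\label{clock}
Let $(s_{t})$ be admissible with period $T$, and let $C_{t} = \prod_{i=1}^{t} \lambda(i,s_{i}) \in \F_{p}$. Then $C_{t} \neq 0$ for $t < pT$, $C_{pT-1} = 1$, and $C_{t} = 0$ for $t \geq pT$.
\end{lemma}
\begin{proof}
The $i$th factor vanishes if and only if $p \mid i$ and $s_{i} = 0$, that is, $pT \mid i$. For $0 < i < pT$, the pair $(i \bmod p, i \bmod T)$ takes every value other than $(0,0)$ once. We group the factors of $C_{pT-1}$ according to $i \bmod T$. If $s \neq 0$, then $x \mapsto xs+1$ permutes $\F_{p}$, and so $\prod_{x \in \F_{p}} \lambda(x,s) = 1$. The remaining group is $\prod_{x \neq 0} \lambda(x,0) = ((p-1)!)^{d} = 1$.
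\end{proof}

A \emph{loop} is a pair $(\Phi, s)$, where $\Phi$ is a polynomial map from an affine space to itself and $s$ is an integer polynomial on that space. Modulo $p$, the loop is defined at a point $u$ if the sequence $s(\Phi^{t}(u))$ is admissible. If its period is $T$, the value of the loop at $u$ is $\Phi^{pT-1}(u)$. A loop with $s = 0$ is called \emph{simple}. A simple loop is defined everywhere, and its value is $\Phi^{p-1}(u)$.

A \emph{program} is a finite composition of loops and polynomial maps. It is simple if all of its loops are simple. A program does not depend on $p$, although the function it computes does. Polynomial maps can copy variables, and loops can leave extra variables unchanged, so the functions computed by programs, or by simple programs, are closed under substitution.

\begin{theorem}
\label{realize}
Fix a program with one output, and an integer vector as its input. Suppose that the program is defined on this input for every $p \in \cP$, with output $f(p) \in \F_{p}$. Then there is a polynomial recurrence sequence $a$ of positive integers such that for primes $p > r$,
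\[
  p \in P(a) \iff p \equiv 1 \!\!\pmod{r}, \text{ or } p \in \cP \text{ and } f(p) = 0.
\]
The recurrence depends only on $r$ and the program, and the initial values are computable from the input.
\end{theorem}
\begin{proof}
Write the program as $G_{k} \circ L_{k} \circ \cdots \circ G_{1} \circ L_{1} \circ G_{0}$, with polynomial maps $G_{j}$, loops $L_{j} = (\Phi_{j}, s_{j})$ and $k \geq 1$. Let $\Phi_{k+1}$ be the identity map in one variable. We introduce vectors $x^{(1)}_{n}, \ldots, x^{(k+1)}_{n}$ and scalars $c^{(1)}_{n}, \ldots, c^{(k)}_{n}$. At $n = 0$, let $x^{(1)}_{0}$ be the image of the input under $G_{0}$, let $c^{(1)}_{0} = 1$, and let all the others be zero. Define
\begin{align*}
  x^{(j)}_{n+1} &= (1 - c^{(j-1)}_{n}) \, \Phi_{j}(x^{(j)}_{n}) + c^{(j-1)}_{n} \, G_{j-1}(x^{(j-1)}_{n}),\\
  c^{(j)}_{n+1} &= (1 - c^{(j-1)}_{n}) \, c^{(j)}_{n} \, \lambda\bigl(n+1, s_{j}(x^{(j)}_{n+1})\bigr) + c^{(j-1)}_{n},
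\end{align*}
where $c^{(0)}_{n} = 0$. The denominators never vanish modulo $p \in \cP$, so we can run this system over $\F_{p}$.

Let $u_{j}$ be the input that $L_{j}$ receives modulo $p$, let $T_{j}$ be the corresponding period, and let $u_{k+1} = f(p)$. Put $t_{j} = p(T_{1} + \cdots + T_{j})$. We claim that for all $t \geq 0$,
\[
  x^{(j)}_{t_{j-1} + t} = \Phi_{j}^{t}(u_{j}) \quad (j \leq k+1), \qquad
  c^{(j)}_{t_{j-1} + t} = \prod_{i=1}^{t} \lambda\bigl(i, s_{j}(\Phi_{j}^{i}(u_{j}))\bigr) \quad (j \leq k).
\]
This is clear for $j = 1$. Suppose it holds for $j$. By Lemma~\ref{clock}, $c^{(j)}_{n} = 1$ for $n = t_{j} - 1$, and at that time $x^{(j)}_{n}$ is the value of $L_{j}$. At time $t_{j}$ we therefore have $x^{(j+1)} = u_{j+1}$ and $c^{(j+1)} = 1$, whatever their earlier values were. From then on $c^{(j)}_{n} = 0$. Since $p \mid t_{j}$, the claim follows for $j+1$.

In particular, $c^{(j)}_{n} \neq 0$ for $t_{j-1} \leq n < t_{j}$. Hence
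\begin{equation}
\label{vanish}
  c^{(1)}_{n} = \cdots = c^{(k)}_{n} = x^{(k+1)}_{n} = 0 \iff n \geq t_{k} \text{ and } f(p) = 0.
\end{equation}

Next we remove the denominators. Let $v_{n}$ be the vector consisting of $n$ and all of the variables. The coordinates of $v_{n+1}$ are $F_{i}(v_{n})/F_{0}(v_{n})$, where the $F_{i}$ are integer polynomials and $F_{0}$ has no zero over $\F_{p}$ for any $p \in \cP$. Homogenize $F_{0}, F_{1}, \ldots$ to a common degree to get a polynomial map $H$. Define integer vectors by $V_{0} = (1, v_{0})$ and $V_{n+1} = H(d! \, V_{n})$. If $p \in \cP$, then $p \nmid d!$, and by induction $V_{n}$ reduces modulo $p$ to a non-zero multiple of $(1, v_{n})$.

Let $y_{1}, \ldots, y_{k+1}$ be the entries of $V_{n}$ that correspond to the variables in \eqref{vanish}, and put
\[
  A_{n} = N(\cdots N(N(y_{1},y_{2}),y_{3}) \cdots, y_{k+1}).
\]
A prime $p \in \cP$ divides $A_{n}$ if and only if the conditions in \eqref{vanish} hold. They fail when $p > n$, so $A_{n} > 0$. Finally let $B_{n} = ([n], [V_{n}], A_{n})$. Both $[n+1]$ and $d! \, V_{n}$ are polynomial in $B_{n}$, and hence so is $B_{n+1}$. Let $a$ be the sequence given by Lemma~\ref{flatten}(1). Every prime $p \equiv 1 \pmod{r}$ divides some $\nu(n)$, while a prime in $\cP$ divides a term of $a$ if and only if it divides some $A_{n}$.
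\end{proof}

We now find out what programs can compute.

\begin{lemma}
\label{tools}
Each of the following is computed by a simple program.
\begin{enumerate}
\item The powers $u^{p-1}$ and $u^{p-2}$. Thus we can test for zero, and divide by non-zero elements.
\item For a fixed polynomial map $\Phi$, the point $\Phi^{t}(u)$, given $u$ and $0 \leq t < p$. In particular, $u^{t}$ and $t!$.
\item The exponent $k$, given $y$ and $w = 2^{k}$, provided that $0 \leq k < y$ and $2^{y} < p$.
\item The order of an element $g \in \F_{p}^{\times}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), iterate $(u,x,x') \mapsto (u,ux,x)$ starting from $(u,1,1)$.

For (2) and (3), suppose that $s_{n}$ and $z_{n}$ are polynomials in the $n$th point of the orbit of a polynomial map. Adjoin variables with $P_{0} = 1$, $E_{0} = 0$, $P_{n+1} = s_{n} P_{n}$ and $E_{n+1} = s_{n} E_{n} + z_{n} P_{n}$. Then
\[
  E_{m} = \sum_{0 \leq n < m} z_{n} \prod_{\substack{0 \leq i < m \\ i \neq n}} s_{i}.
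\]
If $s_{n} = n - t$ and $z_{n}$ is a coordinate of $\Phi^{n}(u)$, then $E_{p} = (p-1)! \, z_{t} = -z_{t}$. A simple loop followed by one more step computes $E_{p}$, and this proves (2). For (3) take $s_{n} = 2^{n} - w$, whose only zero with $n < y$ is $n = k$. By (2) we can compute $E_{y}$ for $z_{n} = n$ and for $z_{n} = 1$. The second value is non-zero, and the quotient is $k$.

For (4), let $M$ be the order of $g$ and let $P_{n} = \prod_{0 < i < n} (1 - g^{i})$. Then $P_{n} = 0$ for $n > M$, and evaluating $(X^{M}-1)/(X-1)$ at $X = 1$ gives $P_{M} = M$. Let $E_{1} = E'_{1} = 0$, and for $1 \leq n \leq p-1$ let
\[
  E_{n+1} = (n - P_{n}) E_{n} + n P_{n}, \qquad E'_{n+1} = (n - P_{n}) E'_{n} + P_{n}.
\]
Then $(E_{M+1}, E'_{M+1}) = (M^{2}, M)$, and each later step multiplies both entries by $n \neq 0$. Hence $M = E_{p}/E'_{p}$.
\end{proof}

\begin{lemma}
\label{elem}
Let $g : \N^{n+1} \to \N$ be elementary. There is an integer $h$ and a simple program whose output on $(y_{1}, \ldots, y_{n})$ is congruent modulo $p$ to $g(y_{1}, \ldots, y_{n}, p \bmod 2^{y_{1}})$ whenever $p > \tow_{h}(\max y_{i})$.
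\end{lemma}
\begin{proof}
Call an elementary function \emph{attainable} if a simple program computes it modulo $p$ whenever $p$ exceeds a fixed tower in its arguments. Since elementary functions are bounded by towers, the attainable functions are closed under substitution. They include constants, projections, $x+y$ and $2^{x}$. We show that they include $x \bmod y$.

Suppose that $0 \leq x < p$, $y \geq 1$ and $2^{y} < p$. Compute $z = x/y \in \F_{p}$. As integers, $zy = x + kp$ with $0 \leq k < y$. In $\F_{p}$ we have
\[
  (2^{z})^{y} / 2^{x} = 2^{kp} = 2^{k}.
\]
By Lemma~\ref{tools}, a simple program computes $k$ from $x$ and $y$. Write $k = \kappa(x,y)$ and $c = \kappa(1,y)$. Then $c \equiv -p^{-1}$ and $\kappa(x,y) \equiv cx \pmod{y}$. Since $\varphi(y) \mid y!$, it follows that
\[
  x \bmod y = \kappa\bigl(x c^{y!-1}, y\bigr)
\]
as soon as $p$ exceeds $2^{y}$, $y!$ and $x y^{y!}$. The case $y = 0$ is handled by a test for zero. By Theorem~\ref{basis}, every elementary function is attainable. Finally, $p \bmod 2^{y_{1}}$ is an elementary function of $y_{1}$ and $\kappa(1, 2^{y_{1}})$, and the latter is less than $2^{y_{1}}$.
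\end{proof}

\section{A slowly growing function of $p$}

For a positive integer $M$, let $T(M)$ be the multiplicative order of $2$ modulo the odd part of $M$, and let $\sigma(M) = \gcd(M, T(M))$. For an odd prime $p$, let $\ord_{p}(2)$ be the order of $2$ in $\F_{p}^{\times}$, and define
\[
  Y_{0}(p) = \ord_{p}(2), \qquad Y_{j+1}(p) = \sigma(Y_{j}(p)).
\]
Note that $Y_{j+1}(p) \mid Y_{j}(p) \mid p-1$. The next lemma is the one place where we need a loop that is not simple.

\begin{lemma}
\label{Yprog}
For each $j$, there is a program with output $Y_{j}(p)$ for every $p \in \cP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{tools}(4), it suffices to compute an element of order $\sigma(M)$ from an element $g \in \F_{p}^{\times}$ of order $M$. A simple loop gives $g_{0} = g^{2^{p-1}}$, whose order is the odd part of $M$. Apply the loop
\[
  \Phi(x,x',y,y') = (x^{2}, x', yy', y'), \qquad s = x - x',
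\]
to $(g_{0},g_{0},g,g)$. The sequence $g_{0}^{2^{t}} - g_{0}$ is admissible with period $T = T(M) < p$. The third coordinate of the value of the loop is $g^{pT} = g^{T}$. We compute its order, which is $e = M/\sigma(M)$, and then $g^{e}$ has order $\sigma(M)$.
\end{proof}

\begin{lemma}
\label{small}
For each $h \geq 0$, we have $p > \tow_{h}(Y_{h+3}(p))$ for all primes outside a set of density zero.
\end{lemma}
\begin{proof}
Let $x \to \infty$, and put $z_{0} = x$ and $z_{i+1} = (\log z_{i})^{3}$. We first show that for each fixed $i$, all but $o(\pi(x))$ primes $p \leq x$ have the property that $Y_{i}(p)$ has no prime factor larger than $z_{i}$. This is trivial for $i = 0$.

Suppose that $p$ has the property for $i$, and that a prime $\ell > z_{i+1}$ divides $Y_{i+1}(p)$. Since $T(M) \mid \varphi(M)$, the prime $\ell$ divides both $Y_{i}(p)$ and $\varphi(Y_{i}(p))$. Hence $\ell \leq z_{i}$, and $p-1$ is divisible by $D = \ell^{2}$, or by $D = \ell q$ for a prime $q \leq z_{i}$ with $q \equiv 1 \pmod{\ell}$. Summing over all such $D$ gives
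\[
  \sum_{D} \frac{1}{D} \ll \sum_{\ell > z_{i+1}} \frac{\log z_{i}}{\ell^{2}} \ll \frac{1}{(\log z_{i})^{2}}.
\]
If $i = 0$, we use that at most $x/D$ primes $p \leq x$ have $D \mid p-1$. If $i \geq 1$, then $D \leq (\log x)^{6}$ and $\varphi(D) \gg D$, and we use the Brun--Titchmarsh inequality. In both cases the number of exceptions is $o(\pi(x))$.

Now let $j = h+3$. For each prime $\ell \leq z_{j}$, the least power of $\ell$ exceeding $z_{j}^{2}$ divides $p-1$ for $O(\pi(x)/z_{j}^{2})$ primes $p \leq x$. After discarding these $o(\pi(x))$ primes, we have $Y_{j}(p) \leq z_{j}^{2z_{j}}$. The number $z_{j}$ is at most a constant times the cube of the $j$-fold iterated logarithm of $x$. So for large $x$, $Y_{j}(p)$ is at most the $(h+1)$-fold iterated logarithm of $x$, and $\tow_{h}(Y_{j}(p)) \leq \log x$. It remains only to discard the primes $p \leq \log x$.
\end{proof}

\begin{lemma}
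\label{large}
There is a computable function $X : \N \to \N$ such that for $y \geq 1$ and $x \geq X(y)$, at most $\pi(x)/y$ odd primes $p \leq x$ have $Y_{y}(p) < y$.
\end{lemma}
\begin{proof}
For an odd prime $q$, let $E_{q}$ be the set of primes $p \equiv 1 \pmod{q}$ for which $2$ is not a $q$th power modulo $p$. If $p \in E_{q}$, then $q \mid \ord_{p}(2)$. Membership in $E_{q}$ is determined by the Frobenius class in $\Q(\zeta_{q}, 2^{1/q})$, and $E_{q}$ has density $\frac{1}{q-1}(1 - \frac{1}{q}) = \frac{1}{q}$. For odd squarefree $n$, the field $\Q(\zeta_{n}, 2^{1/n})$ has degree $n \varphi(n)$ (see \cite{Hooley}). Its Galois group is therefore the direct product of the groups for the primes $q \mid n$, and the conditions $p \in E_{q}$ are independent.

A \emph{chain} is a list of odd primes $q_{0}, \ldots, q_{y}$ with $q_{0} \geq y$ and $q_{i+1} \in E_{q_{i}}$ for all $i < y$. If $q_{i}$ and $q_{i+1}$ divide $M$, then $q_{i}$ divides $\ord_{q_{i+1}}(2)$, which divides $T(M)$, and so $q_{i} \mid \sigma(M)$. It follows that if $Q(p) = \{ q : p \in E_{q} \}$ contains a chain, then $q_{0} \mid Y_{y}(p)$, and $Y_{y}(p) \geq y$.

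Let $Q$ be a random set that contains each odd prime $q$ independently with probability $1/q$. The sum of the reciprocals of the primes in any $E_{q}$ diverges. By the Borel--Cantelli lemma, almost surely $Q$ is infinite and meets every $E_{q}$, and then it contains a chain. The probability that $Q \cap [1,B]$ contains a chain is a rational number that can be computed from $B$, and it tends to $1$. We search for a $B$ for which it exceeds $1 - \frac{1}{2y}$. This probability is the density of the primes $p$ for which $Q(p) \cap [1,B]$ contains a chain. We obtain $X(y)$ by applying Theorem~\ref{cheb} with $\epsilon = \frac{1}{2y}$ to $\Q(\zeta_{n}, 2^{1/n})$, where $n$ is the product of the odd primes up to $B$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

A polynomial recurrence of order $k$ has only $p^{k}$ states modulo $p$, so we can decide whether $p \in P(a)$ by examining the first $p^{k} + k$ terms. Thus $\pi_{a}(n)/\pi(n)$, for $n \geq 2$, is a computable sequence, and (1) implies (2).

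Conversely, let $\delta_{0}, \delta_{1}, \ldots$ be a sequence as in (2). Choose $e \geq 1$ with $2^{-e} < \alpha$, and let $r = 2^{e+1}$. Replace each $\delta_{K}$ by the nearest point of $[2^{-e},1]$, and then insert $K$ equally spaced points between $\delta_{K}$ and $\delta_{K+1}$. This does not change the lower and upper limits, so we may assume that
\[
  2^{-e} \leq \delta_{K} \leq 1 \quad \text{and} \quad \delta_{K+1} - \delta_{K} \to 0.
\]

For an integer with binary expansion $b = \sum_{i \geq 0} b_{i} 2^{i}$, put $\theta(b) = \sum_{i \geq 1} b_{i} 2^{-i}$. The primes are equidistributed in the odd classes modulo each power of $2$, so the numbers $\theta(p)$ are uniformly distributed in $[0,1]$. We have $0 \leq \theta(p) - \theta(p \bmod 2^{y}) \leq 2^{1-y}$, and $\theta(p) < 2^{-e}$ if $p \equiv 1 \pmod{r}$.

Let $X$ be as in Lemma~\ref{large}, increased so that $X(y) \geq \tow_{3}(y)$. Fix a Turing machine which, given $(K,y)$, writes out $X(y)$ and the numerator and denominator of $\delta_{K+1}$ in unary. Let $y_{0} = 1$, and let $y_{K+1}$ be the least integer that exceeds both $y_{K}$ and the running time of this machine on $(K, y_{K})$. Then
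\[
  y_{K+1} > X(y_{K}).
\]
For $y \geq 1$, define $K(y)$ by $y_{K(y)} \leq y < y_{K(y)+1}$, and set $K(0) = 0$. The triple $(K(y), y_{K(y)}, \delta_{K(y)})$ is obtained from the triple for $y-1$ by running the machine for at most $y$ steps, and the integers in it are $O(y)$. It is therefore an elementary function of $y$. Hence the function
\[
  g(y,b) = \begin{cases} 0 & \text{if } \theta(b) < \delta_{K(y)},\\ 1 & \text{otherwise} \end{cases}
\]
is elementary.

Let $h$ be the integer attached to $g$ by Lemma~\ref{elem}, and write $Y = Y_{h+3}(p)$. Follow the program of Lemma~\ref{Yprog} by that of Lemma~\ref{elem}. The result is defined for every $p \in \cP$. By Lemma~\ref{small}, its output is $g(Y, p \bmod 2^{Y})$ outside a set of density zero. Let $a$ be the sequence provided by Theorem~\ref{realize}. For $p \equiv 1 \pmod{r}$ we have both $p \in P(a)$ and $g(Y, p \bmod 2^{Y}) = 0$. So for all primes outside a set of density zero,
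\begin{equation}
\label{crit}
  p \in P(a) \iff \theta(p \bmod 2^{Y}) < \delta_{K(Y)}.
\end{equation}

Suppose that $y_{K+1} \leq x < y_{K+2}$ and $y_{K} \geq h+3$. Since $x > X(y_{K})$, all but $\pi(x)/y_{K}$ of the odd primes $p \leq x$ satisfy
\[
  y_{K} \leq Y_{y_{K}}(p) \leq Y < p < y_{K+2}.
\]
For these primes $K(Y)$ is $K$ or $K+1$. Put $\eta_{K} = |\delta_{K+1} - \delta_{K}| + 2^{1-y_{K}}$. The inequality in \eqref{crit} then holds if $\theta(p) < \delta_{K} - \eta_{K}$, and fails if $\theta(p) > \delta_{K} + \eta_{K}$. Since $\eta_{K} \to 0$ and the $\theta(p)$ are uniformly distributed, we conclude that
\[
  \frac{\pi_{a}(x)}{\pi(x)} = \delta_{K} + o(1) \qquad (y_{K+1} \leq x < y_{K+2})
\]
as $K \to \infty$, uniformly in $x$. This gives (1).

Finally, by partial summation, $(\log \log x)^{-1} \sum_{p \leq x, \, p \in P(a)} 1/p$ differs by $o(1)$ from the average of $\pi_{a}(t)/\pi(t)$ over $3 \leq t \leq x$ with respect to $d(\log \log t)$. Its limit points therefore lie in $[\alpha,\beta]$. At $x = y_{K+2}$ it equals $\delta_{K} + o(1)$, because $\log \log y_{K+1} = o(\log \log y_{K+2})$. So the lower and upper logarithmic densities are $\alpha$ and $\beta$, and Theorem~\ref{main} is proved. \qed

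\section{Proofs of Theorems~\ref{sets} and \ref{undec}}

Division by the index $n$ allows one integer sequence to run a counter machine on the input $p$, for all primes $p$ simultaneously. The counters will be $p$-adic valuations.

Fix a counter machine. Add to it a new initial state in which it reads one bit at each step. On reading $1$ it increases the first counter, and on reading $0$ it moves to the old initial state, after which the bits are ignored. If the counters start at zero and the bits begin with $p$ ones and a zero, this runs the original machine on the input $p$.

We use a vector of variables $x = (\varpi, \rho, v, b, (u_{i}), (\tau_{s}))$, with one $u_{i}$ for each counter and one $\tau_{s}$ for each state. Put $q = \rho/n$ and $e = \varpi q$. Choose integer polynomials $I_{i}$, $J_{i}$, $D_{i}$ and $\Theta_{s}$ in $e$, $b$, $(u_{i})$ and $(\tau_{s})$ with the following properties. When $e = 0$, we have $(I_{i},J_{i},D_{i}) = (0,1,0)$ and $\Theta_{s} = \tau_{s}$ identically. Suppose instead that $e = 1$, that $b \in \{0,1\}$ is the bit being read, that $u_{i}$ is $1$ or $0$ according as counter $i$ is zero or not, and that $(\tau_{s})$ is the indicator vector of the state. Then $(\Theta_{s})$ is the indicator vector of the next state, and $(I_{i},J_{i},D_{i})$ is $(1,0,0)$, $(0,1,0)$ or $(0,0,1)$ according as counter $i$ increases, stays the same or decreases. Such polynomials exist by multilinear interpolation. Let $\Psi(n,x)$ be the map
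\begin{gather*}
  \varpi \mapsto \varpi, \qquad \rho \mapsto \rho \bigl((1-e)^{2} + e \varpi\bigr), \qquad v \mapsto v + e,\\
  b \mapsto (v+e)\bigl((1-e)b + e\bigr), \qquad
  u_{i} \mapsto u_{i} \bigl(I_{i}^{3} \varpi + J_{i}^{3} + D_{i}^{3} q\bigr), \qquad \tau_{s} \mapsto \Theta_{s}.
\end{gather*}
Let $\iota(t)$ be the vector with $\varpi = t$, $v = 0$, $\rho = b = u_{i} = 1$, and $(\tau_{s})$ the indicator vector of the new initial state. Define $x_{0} = x_{1} = 0$ and
\begin{equation}
\label{system}
  x_{n+1} = (1+n!)^{2} \, \Psi(n,x_{n}) + (n!)^{2} \, \iota(n+1) + ((n+1)!)^{2} \, x_{n-1} \qquad (n \geq 1).
\end{equation}
For a prime $p$, write $w \sim p^{c}$ if $w \in p^{c}(1 + p\Z_{p})$.

\begin{lemma}
\label{machine}
Every $x_{n}$ has integer entries. Let $p$ be any prime, and suppose that $n \geq p$ and $p^{j-1} < n \leq p^{j}$. Let $c_{i}$ be the values of the counters after $j-1$ steps of the machine, when the bits begin with $p$ ones and a zero. Then the entries of $x_{n}$ satisfy
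\[
  \varpi \sim p, \qquad \rho \sim p^{j-1}, \qquad u_{i} \sim p^{c_{i}}, \qquad v \equiv j-1 \pmod{p},
\]
and $(\tau_{s})$ is congruent modulo $p$ to the indicator vector of the state after $j-1$ steps. Also, modulo $p$ we have $b \equiv 1$ if $j = 1$, and $b \equiv (j-1)^{n - p^{j-1}}$ if $j \geq 2$.
\end{lemma}
\begin{proof}
The vectors $x_{0}, \ldots, x_{p}$ are $p$-integral, since computing them involves division only by integers less than $p$. Taking $n = p-1$ in \eqref{system} and using Wilson's theorem gives $x_{p} \equiv ((p-1)!)^{2} \, \iota(p) \pmod{p^{2}}$. This proves the assertions for $n = p$. Assume them up to $n$. We first check that $\Psi(n,x_{n})$ satisfies the assertions for $n+1$.

If $n < p^{j}$, then $q$ is $p$-integral and $e \equiv 0 \pmod{p}$. So $\rho$ and the $u_{i}$ are multiplied by numbers congruent to $1$. Modulo $p$, the entries $v$ and $\tau_{s}$ do not change, and $b$ is multiplied by $j-1$.

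If $n = p^{j}$, then $q \sim p^{-1}$ and $e \equiv 1 \pmod{p}$. So $\rho$ is multiplied by a number $\sim p$, and the new values of $v$ and $b$ are both congruent to $j$. Since $p-1$ divides $p^{j} - p^{j-1}$, the old value of $b$ is $0$ or $1$ modulo $p$. It is $1$ for $1 \leq j \leq p$ and $0$ for $j = p+1$, so it supplies the correct bit. Modulo $p$, the entry $u_{i}$ is $1$ if $c_{i} = 0$ and is $0$ otherwise. Hence $(\Theta_{s})$ gives the next state, and $I_{i}^{3} \varpi + J_{i}^{3} + D_{i}^{3} q$ is $\sim p$, $\sim 1$ or $\sim p^{-1}$ according as counter $i$ increases, stays the same or decreases.

It remains to compare $x_{n+1}$ with $\Psi(n,x_{n})$. Let $p^{t} \leq n < p^{t+1}$. At time $n+1$ the machine has made $t \geq 1$ steps, so the new entries $\varpi$, $\rho$ and $u_{i}$ have valuation at most $t$. The last two terms of \eqref{system} are divisible by $p^{2t}$, and $(1+n!)^{2} \sim 1$. Thus $x_{n+1}$ also satisfies the assertions, which completes the induction. In particular, each $x_{n}$ is $p$-integral for every $p$.
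\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
The set $P(a)$ can be enumerated by factoring the terms, so the condition is necessary. Conversely, take a counter machine that halts exactly on the inputs in $S$, and form the vectors $x_{n}$. Let $h_{n}$ be the entry $\tau_{s}$ of $x_{n}$ that belongs to the halting state. For $n \geq 1$ put
\[
  A_{n} = N(1 - h_{n}, n!), \qquad B_{n} = ([n], [n!], [x_{n}], [x_{n-1}], A_{n}).
\]
A prime $p \in \cP$ divides $A_{n}$ if and only if $n \geq p$ and $h_{n} \equiv 1 \pmod{p}$. By Lemma~\ref{machine}, this happens for some $n$ if and only if $p \in S$.

An integer is an affine function over $\Q$ of its code, and \eqref{system} can be solved for $x_{n-1}$ as well as for $x_{n+1}$. So $B_{n}$ and $B_{n+1}$ are rational functions of each other. The only denominators are constants and powers of $n$, $n+1$ and $(n+1)!$, which are non-zero. Lemma~\ref{flatten}(2) gives an integer sequence of Somos type. Its prime divisors $p > r$ are the primes $p \equiv 1 \pmod{r}$ together with those in $S \cap \cP$.
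\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
For (1), choose $r \geq 3$ with $1/\varphi(r) < \epsilon$. Let $g(y,i)$ be $0$ if the $i$th Turing machine halts on the empty input within $y$ steps, and $1$ otherwise. This function is elementary. Lemmas~\ref{elem}, \ref{Yprog} and \ref{small} give an integer $h$ and a single program whose output on the input $i$ is $g(Y_{h+3}(p), i)$ for all $p \in \cP$ outside a set of density zero. If the machine halts, then by Lemma~\ref{large} this output is $0$ for almost all $p \in \cP$. If not, it is $1$ for almost all $p \in \cP$. Theorem~\ref{realize} gives one recurrence, and initial values computable from $i$, for which the density is $1$ in the first case and $1/\varphi(r)$ in the second.

For (2), given a Turing machine, construct a counter machine that halts on every input if the Turing machine halts, and on no input otherwise. Let $\rho_{n}$ be the entry $\rho$ of $x_{n}$, let $w_{n} = h_{n} \rho_{n}/n$, and append $\nu(w_{n})$ to the vector $B_{n}$ of the previous proof. Lemma~\ref{flatten}(2) gives a sequence of Somos type, whose recurrence and initial values can be written down from the machine. Since $\nu$ is monic, all of its terms are integers if and only if every $w_{n}$ is an integer.

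By Lemma~\ref{machine}, the $p$-adic valuation of $\rho_{n}/n$ is $-1$ if $n = p^{j}$ with $j \geq 1$, and is non-negative otherwise. For $n = p^{j}$ we have $h_{n} \equiv 1 \pmod{p}$ if the counter machine has halted after $j-1$ steps, and $h_{n} \equiv 0 \pmod{p}$ if it has not. So all terms are integers if and only if the Turing machine never halts, and an algorithm for integrality would solve the halting problem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} P. Bruin and A. Perucca, Reductions of points on algebraic groups, II, \emph{Glasg. Math. J.} 63 (2021), 484--502.

\bibitem{CMPPS} M. Cadilhac, F. Mazowiecki, C. Paperman, M. Pilipczuk and G. S\'enizergues, On polynomial recursive sequences, in \emph{ICALP 2020}, LIPIcs 168, Schloss Dagstuhl, 2020.

\bibitem{DKR} B. Davis, R. Kotsonis and J. Rouse, The density of primes dividing a term in the Somos-5 sequence, arXiv:1507.05896.

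\bibitem{ELP} P. Erd\H{o}s, F. Luca and C. Pomerance, On the proportion of numbers coprime to a given integer, in \emph{Anatomy of integers}, CRM Proc. Lecture Notes 46, Amer. Math. Soc., 2008, 47--64.

\bibitem{Hasse} H. Hasse, \"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a \neq 0$ von gerader bzw. ungerader Ordnung mod.~$p$ ist, \emph{Math. Ann.} 166 (1966), 19--23.

\bibitem{Hooley} C. Hooley, On Artin's conjecture, \emph{J. Reine Angew. Math.} 225 (1967), 209--220.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JS} C. G. Jockusch and P. E. Schupp, Generic computability, Turing degrees, and asymptotic density, \emph{J. Lond. Math. Soc.} (2) 85 (2012), 472--490.

\bibitem{JSWW} J. P. Jones, D. Sato, H. Wada and D. Wiens, Diophantine representation of the set of prime numbers, \emph{Amer. Math. Monthly} 83 (1976), 449--464.

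\bibitem{Jones} R. Jones, The density of prime divisors in the arithmetic dynamics of quadratic polynomials, \emph{J. Lond. Math. Soc.} (2) 78 (2008), 523--544.

\bibitem{JR} R. Jones and J. Rouse, Galois theory of iterated endomorphisms, \emph{Proc. Lond. Math. Soc.} (3) 100 (2010), 763--794.

\bibitem{Lagarias} J. C. Lagarias, The set of primes dividing the Lucas numbers has density $2/3$, \emph{Pacific J. Math.} 118 (1985), 449--461; errata, 162 (1994), 393--396.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in \emph{Algebraic number fields}, Academic Press, 1977, 409--464.

\bibitem{LP} D. Lombardo and A. Perucca, Reductions of points on algebraic groups, \emph{J. Inst. Math. Jussieu} 20 (2021), 1637--1669.

\bibitem{Mazzanti} S. Mazzanti, Plain bases for classes of primitive recursive functions, \emph{Math. Log. Q.} 48 (2002), 93--104.

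\bibitem{Minsky} M. L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{MS} P. Moree and P. Stevenhagen, A two-variable Artin conjecture, \emph{J. Number Theory} 85 (2000), 291--304.

\bibitem{Odoni} R. W. K. Odoni, On the prime divisors of the sequence $w_{n+1} = 1 + w_{1} \cdots w_{n}$, \emph{J. London Math. Soc.} (2) 32 (1985), 1--11.

\bibitem{Pos} \emph{Positivity is undecidable for polynomial maps}, preprint, 2026, arXiv:2612.22225.

\bibitem{PSS} M. Prunescu, L. Sauras-Altuzarra and J. M. Shunia, A minimal substitution basis for the Kalm\'ar elementary functions, 2025.

\bibitem{Rose} H. E. Rose, \emph{Subrecursion: functions and hierarchies}, Oxford Logic Guides 9, Clarendon Press, 1984.

\end{thebibliography}

\end{document}
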